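# Sobolev solutions of the steady transport equation with inflow: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the steady transport equation, with a divergence-free Lipschitz velocity and a Dirichlet condition on the inflow boundary, is well posed in $W^{1,p}$. The criterion holds in every bounded Lipschitz domain of $\mathbb R^d$, for every $1<p<\infty$, with no restriction on the size of the velocity. In a polygon, Bernard obtained $H^1$ solutions assuming convexity, a small velocity gradient and two conditions at the end points of the inflow boundary. For smooth velocities, we prove that these two conditions are necessary, and we replace convexity and smallness by exact conditions at the re-entrant vertices and at the stagnation points. We also extend his theorem to the sharp range $p<3$.

**Résumé.** Nous caractérisons les vitesses lipschitziennes à divergence nulle et les domaines lipschitziens pour lesquels le problème de transport stationnaire est bien posé dans $W^{1,p}$. Dans un polygone, pour une vitesse régulière, le critère $H^1$ se lit aux extrémités du bord entrant, aux sommets rentrants et aux points d'arrêt.

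**Key words.** transport equation, inflow boundary, Sobolev regularity, exit time, stagnation point

## 0. Introduction

The $L^p$ theory of the steady transport equation with inflow is well developed, see [1, 2, 3, 10]. Less is known about the gradient of the solution. For a small Lipschitz velocity tangent to the boundary, Girault and Tartar [8] proved $W^{1,p}$ regularity. With inflow, singularities appear where the characteristics touch the boundary. Kweon and Kellogg [11] obtained $W^{1,p}$ bounds, $2<p<3$, under a curvature assumption, and the threshold $p=3$ also occurs in kinetic theory [6]. Piasecki [12] allowed flatter boundaries, in fractional spaces and for straight characteristics. Scott and Pollock [13] proved gradient bounds for inflows of Poiseuille type.

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, with exterior normal $n$ and surface measure $\sigma$. Let $u\in W^{1,\infty}(\Omega)^d$ be divergence-free and let $\mathcal W\ne0$ be a real number. We set
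$$b=\mathcal Wu,\qquad g=-b\cdot n,\qquad \Gamma^-=\{y\in\partial\Omega:\ n(y)\text{ exists and }g(y)>0\},$$
and we consider the problem
$$z+b\cdot\nabla z=l\ \text{ in }\Omega,\qquad z=0\ \text{ on }\Gamma^-.\tag{0.1}$$
It is *well posed in $W^{1,p}$* if it has a unique solution in $W^{1,p}(\Omega)$ for every $l\in W^{1,p}(\Omega)$.

The closest earlier result is Bernard's [4, Theorem 3.1]. He assumes that $\Omega$ is a convex polygon, that $\|\nabla b\|_{L^\infty}\le\frac12$, that $\Gamma^-$ has finitely many components, and that $b\cdot n$ vanishes on $\overline{\Gamma^-}$ only at end points $m$ where
$$\frac{\partial (b\cdot n)}{\partial\tau_-}(m)\neq0,\qquad b(m)\cdot\tau_-<0.\tag{0.2}$$
Here $\tau_-$ is the unit tangent directed towards $\Gamma^-$. (We write (0.2) with $b$ in place of $u$, so that it has the right sign when $\mathcal W<0$.) His conclusion is well-posedness in $H^1$, and his examples suggest that (0.2) is necessary.

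All these results give sufficient conditions. Our main result, Theorem 2.1, gives conditions that are **necessary and sufficient, for all $\Omega$ and $b$ as above and all $1<p<\infty$**. It has two consequences for polygons, whose sides may be curved.

- Bernard's theorem holds in $W^{1,p}$ for $1<p<3$, and this range is sharp. Convexity is replaced by a condition at the re-entrant vertices. Smallness is needed only for the symmetric part of $\nabla b$, only near the zeros of $b$, and with the optimal constant $1$ (Theorem 4.4).
- For a smooth velocity, well-posedness in $H^1$ is equivalent to the finiteness of the number of inflow arcs, (0.2), the condition at the re-entrant vertices, and a condition on the eigenvalues of $\nabla b$ at its saddle points (Theorem 4.5).

Several ingredients are classical. Integration along characteristics is developed in [1, 2], and travel-time weights on the boundary come from Cessenat [5]. The gradient of the exit time is a standard tool in kinetic theory [6, 9]. The use of rapidly varying data to detect the growth of the linearized flow, and the role of saddle points, are known from the spectral theory of advection on the torus [14, 15].

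Section 1 contains examples. Section 2 proves the general criterion, Section 3 gives its planar form, and Section 4 treats polygons.

We close the introduction with notation and standard facts. We write $\|f\|_p$ for the norm of $L^p(\Omega)$ and $\|f\|_{1,p}=\|f\|_p+\|\nabla f\|_p$. We extend $b$ to a bounded $L$-Lipschitz field on $\mathbb R^d$, $L>0$, with flow $\Phi_t$, and we put $\rho=|b|$ and $\eta=1/(10L)$. By Gronwall's lemma, $\Phi_t$ is $e^{L|t|}$-Lipschitz and
$$e^{-L|t|}\rho\le\rho\circ\Phi_t\le e^{L|t|}\rho,\qquad |\Phi_tx-x|\le \rho(x)\,\frac{e^{L|t|}-1}{L}.\tag{0.3}$$
For a.e. $x$, the field $b$ is differentiable at $\Phi_sx$ for a.e. $s$. At such a point $D\Phi_t(x)$ exists for all $t$, solves the linearized equation, and maps $b(x)$ to $b(\Phi_tx)$. Almost everywhere, its determinant equals $1$ as long as the trajectory stays in $\Omega$.

If $b(x_0)\ne0$ and $\Delta$ is a small open disc of the hyperplane $x_0+b(x_0)^\perp$ centred at $x_0$, then
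$$\tfrac12\,|y-y'+(s-s')b(x_0)|\le|\Phi_sy-\Phi_{s'}y'|\le2\,|y-y'+(s-s')b(x_0)|\tag{0.4}$$
for $y,y'\in\Delta$ and $|s|,|s'|\le\eta$. This follows from $|b(\Phi_ry)-b(x_0)|\le\rho(x_0)/4$ for $|r|\le2\eta$. We call $(y,s)$ *flow box* coordinates.

For $x\in\overline\Omega$, let
$$t_\pm(x)=\sup\{t\ge0:\ \Phi_{\pm s}x\in\Omega\text{ for }0<s<t\}.$$
These functions are positive and lower semicontinuous in $\Omega$. Sets such as $\{t_+>t\}$ are understood as subsets of $\Omega$. The *entry set* is $\Sigma=\{y\in\partial\Omega: t_+(y)>0\}$. If $t_-(x)<\infty$, the *entry point* of $x\in\Omega$ is $\pi(x)=\Phi_{-t_-(x)}x\in\Sigma$.

The map $\Phi_t:\{t_+>t\}\to\{t_->t\}$ preserves Lebesgue measure. Hence
$$S_tf=\mathbf 1_{\{t_->t\}}\,f\circ\Phi_{-t},\qquad R_\lambda=\int_0^\infty e^{-\lambda t}S_t\,dt\quad(\lambda>0)$$
define a strongly continuous contraction semigroup on $L^p(\Omega)$ and its resolvent.

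## 1. Examples of loss of regularity

For $l=1$, the only possible solution is $z=1-e^{-t_-}$ (Lemma 2.3 below). In the first three examples, multiplying $b$ by a small positive constant does not change the conclusion.

### 1.1. Example 1: $\Omega=(-1,1)\times(0,1)$, $b=(-1,x)$

Condition (0.2) holds at the origin. Near this point, $t_-=\sqrt{x^2+2y}-x$, so that $|\nabla z|\asymp(x^2+2y)^{-1/2}$. This function is locally in $L^p$ exactly when $p<3$.

### 1.2. Example 2: $\Omega=(-1,1)\times(0,1)$, $b=(-1,\max(x,0))$

For $x<0$ and $y<\frac12$ we have $t_-=\sqrt{2y}-x$, so $z\notin H^1(\Omega)$. Therefore, when $m$ is not a vertex, the derivative in (0.2) must be two-sided, as it is in the proof given in [4]. We always read (0.2) in this way. At a vertex, the derivative is taken along the inflow side.

### 1.3. Example 3: $\Omega=(-1,1)^2\setminus(-1,0]^2$, $b=(1,0)$

Here $t_-=x+1$ for $y>0$ and $t_-=x$ for $y<0$. The solution jumps along a segment, although $b\cdot n=-1$ on $\Gamma^-$. Thus a condition at re-entrant vertices is needed. It has to be added to Theorem 2.2 of [4], which is stated for arbitrary polygons.

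### 1.4. Example 4: $\Omega=\{|y|<x<1\}$, $b=\nu(-x,y)$, $\nu>0$

The solution $z=1-x^{1/\nu}$ belongs to $W^{1,p}(\Omega)$ exactly when $\nu(1-2/p)<1$. The singularity is caused by the deceleration of the flow, far from $\Gamma^-$. Theorem 4.5 shows that this problem is well posed in $H^1$ for every $\nu$. By the same theorem, the problem with $\Omega=(0,1)^2$ and $b=\nu(x,-y)$ is well posed in $H^1$ if and only if $\nu<1$.

## 2. Transport equations in $W^{1,p}$ in a Lipschitz domain

We introduce the measure
$$d\mu_p=g^{1-p}\min(t_+,1)\,d\sigma\quad\text{on }\Gamma^-,$$
the growth factor transverse to the flow
$$N_t(x)=\max\{|D\Phi_t(x)^{-T}\xi|:\ |\xi|=1,\ \xi\cdot b(x)=0\},$$
and the norm $\|f\|_X=\|f\|_{1,p}+\|f/\rho\|_p$. We use the convention $0/0=0$.

**Theorem 2.1.** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, let $b\in W^{1,\infty}(\Omega)^d$ be divergence-free, and let $1<p<\infty$. Problem (0.1) is well posed in $W^{1,p}$ if and only if there exist $C>0$ and $\kappa\in(0,1)$ such that:*

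- **(A)** *$\min(t_-,T)\in W^{1,1}_{\rm loc}(\Omega)$ for every $T>0$;*
- **(B)** *$\int|f|^p\,d\mu_p\le C\|f\|_{1,p}^p$ for every $f\in C_c^\infty(\mathbb R^d)$;*
- **(C)** *$N_t(x)\le Ce^{\kappa t}$ for a.e. $x\in\Omega$ and all $0\le t<t_+(x)$;*
- **(D)** *$\displaystyle\int_{\{t_+>t\}}\frac{|f(x)|^p}{\rho(\Phi_tx)^p}\,dx\le Ce^{p\kappa t}\|f\|_X^p$ for all $t\ge0$ and all $f$ with $\|f\|_X<\infty$.*

*In that case $\|z\|_{1,p}\le C'\|l\|_{1,p}$.*

Condition (A) excludes the jump of Example 3, and (B) controls the singularities of Examples 1 and 2. Condition (C) limits the compression across the trajectories. The Hardy inequality (D) limits the deceleration along them, and it is automatic if $b$ has no zero in $\overline\Omega$. Its left side equals $\|S_tf/\rho\|_p^p$.

We begin with three lemmas. The map $\Psi(y,t)=\Phi_ty$ is a bijection from $\mathcal D=\{(y,t):y\in\Sigma,\ 0<t<t_+(y)\}$ onto $\{t_-<\infty\}$, and $t_-(\Psi(y,t))=t$.

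**Lemma 2.2.** *For every Borel function $f\ge0$,*
$$\int_{\{t_-<\infty\}}f\,dx=\int_{\Gamma^-}\int_0^{t_+(y)}f(\Phi_ty)\,g(y)\,dt\,d\sigma(y).\tag{2.1}$$
*Almost all of $\mathcal D\cap(\Gamma^-\times\mathbb R)$ is a countable disjoint union of Borel sets $\mathcal D_i$ such that $t_-$ is Lipschitz on each $\Psi(\mathcal D_i)$. Almost everywhere, the approximate gradient of $t_-$ satisfies*
$$e^{-Lt}\le g(y)\,|\nabla t_-(\Phi_ty)|\le e^{Lt}.\tag{2.2}$$

**Proof.** At a point $y$ where $\partial\Omega$ has a tangent plane, $g(y)>0$ implies $y\in\Sigma$, and $g(y)<0$ implies $y\notin\Sigma$. So $\Gamma^-\subset\Sigma$, and $g=0$ a.e. on $\Sigma\setminus\Gamma^-$.

The map $\Psi$ is locally Lipschitz on $\partial\Omega\times\mathbb R$. Since $\Psi(y',t+s)=\Phi_t(\Phi_sy')$, at its points of differentiability with $t>0$ we have
$$e^{-Lt}|v+sb(y)|\le|D\Psi(y,t)(v,s)|\le e^{Lt}|v+sb(y)|,\qquad v\perp n(y).\tag{2.3}$$
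Its Jacobian $J(y,t)$ therefore lies between $e^{-dLt}|g(y)|$ and $e^{dLt}|g(y)|$.

The flow preserves measure in $\Omega$. By the area formula, for each $h>0$ we thus have $J(y,t+h)=J(y,t)$ for a.e. $(y,t)$ with $0<t<t_+(y)-h$. Hence $J$ is independent of $t$ on $\mathcal D$, up to a null set. Letting $t\to0$ gives $J=g$, which proves (2.1).

By [7, Lemma 3.2.2], the set where the differential of a Lipschitz map is injective is a countable union of Borel sets on which the map is bi-Lipschitz. This gives the sets $\mathcal D_i$. On $\Psi(\mathcal D_i)$, the function $t_-$ is the last component of $\Psi^{-1}$, so that $|\nabla t_-|^{-1}=\inf_v|D\Psi(v,1)|$ a.e. As $\inf_v|v+b(y)|=g(y)$, (2.2) follows from (2.3). ◇

**Lemma 2.3.** *Let $\lambda>0$, $l\in L^p(\Omega)$ and $z\in W^{1,p}(\Omega)$. Then $z=R_\lambda l$ if and only if $\lambda z+b\cdot\nabla z=l$ in $\Omega$ and $z=0$ on $\Gamma^-$.*

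**Proof.** Put $Ez=e^{-\lambda t_-}z\circ\pi$ on $\{t_-<\infty\}$ and $Ez=0$ elsewhere. By (2.1), $\|Ez\|_p\le C\|z\|_{L^p(\Gamma^-)}$. For smooth $z$, integration along the trajectories gives
$$z=R_\lambda(\lambda z+b\cdot\nabla z)+Ez,$$
and this identity extends to $W^{1,p}(\Omega)$ by density. It proves that a solution equals $R_\lambda l$.

Conversely, if $z=R_\lambda l$, then $Ez=R_\lambda f$ with $f=l-\lambda z-b\cdot\nabla z$. By (2.1), $R_\lambda f(\Phi_ty)\to0$ as $t\to0$ for a.e. $y\in\Gamma^-$. So $z=0$ on $\Gamma^-$, and $R_\lambda f=0$. A resolvent is injective, hence $f=0$. ◇

By this lemma and the closed graph theorem, (0.1) is well posed in $W^{1,p}$ if and only if $R_1$ is bounded on $W^{1,p}(\Omega)$.

**Lemma 2.4.** *Assume (A). Let $l\in C_c^\infty(\mathbb R^d)$, $\lambda\ge1$ and $z_T=\int_0^Te^{-\lambda t}S_tl\,dt$. Then $z_T\in W^{1,1}_{\rm loc}(\Omega)$ and, almost everywhere,*
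$$\Big|\nabla z_T-\mathbf 1_{\{t_-<T\}}\,e^{-\lambda t_-}(l\circ\pi)\nabla t_-\Big|\le\int_0^Te^{(L-\lambda)t}S_t|\nabla l|\,dt.\tag{2.4}$$

**Proof.** We have $z_T(x)=H(x,\theta(x))$, where $\theta=\min(t_-,T)$ and $H(x,s)=\int_0^se^{-\lambda t}l(\Phi_{-t}x)\,dt$. As $H$ is Lipschitz on $\mathbb R^d\times[0,T]$, we get $z_T\in W^{1,1}_{\rm loc}$. Moreover,
$$\big|H(x',s')-H(x,s)-e^{-\lambda s}l(\Phi_{-s}x)(s'-s)\big|\le|x'-x|\int_0^se^{(L-\lambda)t}|\nabla l(\Phi_{-t}x)|\,dt+o(|x'-x|+|s'-s|).$$
We apply this at the points where $\theta$ and $z_T$ are approximately differentiable. Since $\nabla\theta=0$ a.e. on $\{\theta=T\}$, we obtain (2.4). ◇

### Proof of Theorem 2.1: sufficiency

**First step: a large absorption coefficient.** By (2.1) and (2.2),
$$\int_{\{t_-<T\}}e^{-p\lambda t_-}|l\circ\pi|^p|\nabla t_-|^p\,dx\le\int_{\Gamma^-}|l|^pg^{1-p}\int_0^{\min(t_+,T)}e^{p(L-\lambda)t}\,dt\,d\sigma .$$
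Together with (2.4), (B) and density, this yields
$$\|z_T\|_{1,p}\le C_T\|l\|_{1,p}\qquad(l\in W^{1,p}(\Omega),\ \lambda\ge1).\tag{2.5}$$
For $\lambda=\Lambda:=L+1$, the constant does not depend on $T$. Letting $T\to\infty$, we find that $R_\Lambda$ is bounded on $W^{1,p}(\Omega)$.

**Second step: the derivative along the flow.** Set $w_\lambda=l-\lambda R_\lambda l$. By Lemma 2.3, $w_\Lambda=b\cdot\nabla R_\Lambda l$. These two expressions of $w_\Lambda$ give $\|w_\Lambda\|_X\le C\|l\|_{1,p}$. The resolvent identity reads
$$w_\lambda=w_\Lambda+(\Lambda-\lambda)R_\lambda w_\Lambda .$$
Since $\kappa<1$, condition (D) implies
$$\|w_\lambda/\rho\|_p\le C\|l\|_{1,p}\qquad\text{uniformly for }1\le\lambda\le\Lambda.\tag{2.6}$$

**Third step: an a priori estimate.** Suppose that $R_\lambda$ is bounded on $W^{1,p}(\Omega)$ for some $\lambda\in[1,\Lambda]$, and let $z=R_\lambda l$. Then $z=z_T+e^{-\lambda T}S_Tz$, so $S_Tz\in W^{1,p}(\Omega)$. The gradient of $S_Tz$ vanishes a.e. on $\{t_-\le T\}$. At $\Phi_Tx$, where $t_+(x)>T$, it equals $D\Phi_T(x)^{-T}\nabla z(x)$.

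We split $\nabla z$ into a part orthogonal to $b$ and a part parallel to $b$. The second part has length $|w_\lambda|/\rho$, by Lemma 2.3. From (C) and (2.5) we obtain
$$\|\nabla z\|_p\le C_T\|l\|_{1,p}+Ce^{(\kappa-1)T}\|\nabla z\|_p+e^{LT}\|w_\lambda/\rho\|_p .$$
Fix $T$ with $Ce^{(\kappa-1)T}\le\frac12$. By (2.6), the norm of $R_\lambda$ on $W^{1,p}(\Omega)$ is at most a constant $M\ge1$ independent of $\lambda$.

The series $R_{\lambda'}=\sum_{k\ge0}(\lambda-\lambda')^kR_\lambda^{k+1}$ then shows that $R_{\lambda'}$ is bounded on $W^{1,p}(\Omega)$ for $|\lambda-\lambda'|\le1/(2M)$. Starting from $\Lambda$, we reach $\lambda=1$ in finitely many steps. ◇

### Proof of Theorem 2.1: necessity

Assume that $R_1$ is bounded on $W^{1,p}(\Omega)$. By the same series, so is $R_\kappa$ for some $\kappa\in(0,1)$. Let $M$ be its norm on complex-valued functions.

**First step: (A) and (B).** Since $R_11=1-e^{-t_-}$, the function $\min(t_-,T)=-\log\max(e^{-t_-},e^{-T})$ belongs to $W^{1,p}(\Omega)$. This gives (A).

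Take $\lambda=T=1$ in Lemma 2.4. The functions $z_T$ and $R_1l$ agree on $\{t_-<1\}$, so their gradients agree a.e. there. Hence
$$\int_{\{t_-<1\}}|l\circ\pi|^p|\nabla t_-|^p\,dx\le C\|l\|_{1,p}^p .$$
By (2.1) and (2.2), the left side is at least $e^{-pL}\int|l|^pd\mu_p$. This gives (B).

**Second step: oscillating data.** Let $a\ge0$, $\varphi$ and $\tilde\varphi$ be real Lipschitz functions, and define
$$v(x)=\int_0^{t_-(x)}e^{-\kappa r}a(\Phi_{-r}x)\,\mathbf 1_{\{\varphi(\Phi_{-r}x)-\tilde\varphi(x)\in2\pi\mathbb Z\}}\,dr .$$
We claim that
$$\|v\nabla\tilde\varphi\|_p\le M\|a\nabla\varphi\|_p.\tag{2.7}$$
For integers $k\ge1$, let $\zeta_k=R_\kappa(ae^{ik\varphi}/k)$ and $v_k=ke^{-ik\tilde\varphi}\zeta_k$. The functions $v_k$ are uniformly bounded. By dominated convergence, their Cesàro means converge pointwise to $v$. Since
$$e^{-ik\tilde\varphi}\nabla\zeta_k=iv_k\nabla\tilde\varphi+k^{-1}\nabla v_k,$$
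the Cesàro means of the left side converge to $iv\nabla\tilde\varphi$ in the sense of distributions. As $\limsup\|\nabla\zeta_k\|_p\le M\|a\nabla\varphi\|_p$, the claim follows.

The integrand defining $v$ is nonnegative. So repeated passages of a trajectory through the support of $a$ cause no cancellation.

**Third step: (C).** Fix $t\ge2\eta$ and $x_0\in\Omega$ with $b(x_0)\ne0$, $t_-(x_0)>\eta$ and $t_+(x_0)>t+\eta$. Take a flow box at $x_0$ so thin that $\Phi_s\Delta\subset\Omega$ for $-\eta\le s\le t+\eta$. Let $y_1,\dots,y_{d-1}$ be orthonormal coordinates on $\Delta$, and let $\varphi_j$ be a Lipschitz extension to $\mathbb R^d$ of $\Phi_sy\mapsto y_j$.

We apply (2.7) with
$$\varphi=\varphi_j,\qquad\tilde\varphi=\varphi_j\circ\Phi_{-t},\qquad a(\Phi_sy)=\alpha(y)(\eta-|s|),$$
where $0\le\alpha\in C_c^\infty(\Delta)$ and $a=0$ outside the box. For $|s|<\eta$, the passage through the box along the line with coordinate $y$ gives $v(\Phi_{t+s}y)\ge ce^{-\kappa t}\alpha(y)$. By (0.4), the Jacobian of the box is comparable to $\rho(x_0)$. Therefore
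$$\int_\Delta\alpha(y)^p\int_{-\eta}^\eta\big|(D\Phi_t^{-T}\nabla\varphi_j)(\Phi_sy)\big|^p\,ds\,dy\le Ce^{p\kappa t}\int_\Delta\alpha^p\,dy,$$
with $C$ independent of $x_0$, $\Delta$ and $t$.

In the box, the vectors $\nabla\varphi_j$ are orthogonal to $b$, and $|\sum c_j\nabla\varphi_j|\asymp|c|$ by (0.4). As $\alpha$ is arbitrary,
$$\int_{-\eta}^\eta N_t(\Phi_sy)^p\,ds\le Ce^{p\kappa t}\qquad\text{for a.e. }y\in\Delta.$$
The matrices $D\Phi_r^{-T}$ preserve orthogonality to $b$, so the chain rule gives $N_t(\Phi_{s'}y)\le e^{2L|s-s'|}N_t(\Phi_sy)$. Thus $N_t\le Ce^{\kappa t}$ a.e. in the box.

Countably many boxes cover the admissible points $x_0$. The first and last time intervals of length $\eta$ of a trajectory, and all times $t\le4\eta$, only contribute a bounded factor. On $\{b=0\}$ we have $D\Phi_t=I$ a.e. This proves (C) for rational $t$, and then for all $t$ by continuity.

**Fourth step: (D).** By Lemma 2.3, $\kappa R_\kappa f=f-b\cdot\nabla R_\kappa f$, whence
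$$\|R_\kappa f/\rho\|_p\le C\|f\|_X.\tag{2.8}$$
Extend $f$ to $W^{1,p}(\mathbb R^d)$ by a bounded extension operator, and set
$$f_{[s]}(x)=\Big(\int_0^s|f(\Phi_{-r}x)|^p\,dr\Big)^{1/p}.$$
For $0<r<\eta$, the substitution $x=\Phi_rx'$ and (0.3) give
$$\int_{\{t_+>t+\eta\}}\frac{|f(x')|^p}{\rho(\Phi_{t+\eta}x')^p}\,dx'\le C\int_{\{t_+>t\}}\frac{|f(\Phi_{-r}x)|^p}{\rho(\Phi_tx)^p}\,dx .$$
Integrating in $r$, we obtain an inequality that does not use well-posedness:
$$\|S_{t+\eta}f/\rho\|_p\le C\|S_tf_{[\eta]}/\rho\|_p.\tag{2.9}$$

Let $F=|\nabla f|_{[2\eta]}$, so that $\|F\|_p\le C\|f\|_{1,p}$. The chain rule gives $|\nabla f_{[2\eta]}|\le CF$. Integration along the trajectories gives $f_{[2\eta]}\le C(|f|+\rho F)$ a.e. Hence $\|f_{[2\eta]}\|_X\le C\|f\|_X$.

Finally, $f_{[2\eta]}(\Phi_sx)\ge f_{[\eta]}(x)$ for $0\le s\le\eta$. For $t\ge\eta$, this implies
$$R_\kappa f_{[2\eta]}\ge\eta\,e^{-\kappa t}S_tf_{[\eta]} .$$
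Now (2.8) and (2.9) give (D) for times at least $2\eta$. For shorter times, (D) follows from (0.3). ◇

## 3. Transport equations in $W^{1,p}$ in the plane

When $d=2$, conditions (A), (C) and (D) can be read from the trajectories and the speed along them. For $\rho(x)>0$, let $B_x$ be the disc of centre $x$ and radius $\rho(x)/(2L)$. On this disc, $\rho(x)/2\le\rho\le3\rho(x)/2$.

**Theorem 3.1.** *Let $d=2$, and let $\Omega$, $b$, $p$ be as in Theorem 2.1. Problem (0.1) is well posed in $W^{1,p}$ if and only if (B) and the following conditions hold, for some $C>0$ and $\kappa\in(0,1)$:*

- **(A′)** *$t_-:\Omega\to(0,\infty]$ is continuous, and $\sigma(\Sigma\setminus\Gamma^-)=0$;*
- **(C′)** *$\rho(\Phi_tx)\le Ce^{\kappa t}\rho(x)$ for all $x\in\Omega$ and $0\le t<t_+(x)$;*
- **(D′)** *$\displaystyle\int_{B_x\cap\{t_+>t\}}\rho(\Phi_ty)^{-p}\,dy\le Ce^{p\kappa t}\rho(x)^{2-p}$ for all $t\ge0$ and all $x\in\Omega$ with $\rho(x)>0$.*

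For $p>2$, condition (B) just says that $\mu_p$ is finite, since $W^{1,p}(\Omega)\subset C(\overline\Omega)$.

**Proof.** We show that each primed condition is equivalent to the unprimed one.

**First step: (A) implies (A′).** By lower semicontinuity, $t_-$ is continuous wherever it is infinite. Let $t_-(x_0)<T<\infty$. Then $b(x_0)\neq0$, and in a small flow box contained in $\Omega$ we have $t_-(\Phi_sy)=h(y)+s$, with $h=t_-|_\Delta$. By (A), the function $h_T=\min(h,T)$ agrees a.e. with an absolutely continuous function $\tilde h\le T$. Lower semicontinuity gives $h_T\le\tilde h$ everywhere.

Suppose that $h(y)<T$. Since $\Omega$ is Lipschitz, there are nonempty open sets $O_k\subset\mathbb R^2\setminus\overline\Omega$ shrinking to $\pi(y)$. The open sets $\Phi_{h(y)}O_k$ shrink to $y$, and $t_-\le h(y)$ on them. Their projections on $\Delta$ are open sets shrinking to $y$, on which $h\le h(y)+o(1)$. Hence $\tilde h(y)\le h(y)$.

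So $h_T=\tilde h$ everywhere, and $h$ is absolutely continuous near $x_0$. In particular $t_-$ is continuous at $x_0$.

By (2.1), the points $y\in\Delta$ near $x_0$ with $\pi(y)\notin\Gamma^-$ form a null set. The absolutely continuous curve $y\mapsto\Phi_{-h(y)}y$ maps this set to a set of zero length. Countably many such boxes cover $\{t_-<\infty\}$, so $\sigma(\Sigma\setminus\Gamma^-)=0$.

**Second step: (A′) implies (A).** We argue as in the Banach–Zarecki theorem. The function $\theta=\min(t_-,T)$ is continuous. By (2.1) and (2.2), its approximate gradient satisfies $\int_\Omega|\nabla\theta|\le Te^{LT}\sigma(\partial\Omega)$.

Let $E_i=\Psi(\mathcal D_i)$ and $E=\{t_-<\infty\}\setminus\bigcup E_i$. Since $\sigma(\Sigma\setminus\Gamma^-)=0$, the set $\Psi^{-1}(E)\cap\mathcal D$ is null in $\partial\Omega\times\mathbb R$. Its image under the locally Lipschitz map $(y,t)\mapsto((\Phi_ty)_2,t)$ is null in $\mathbb R^2$. By Fubini's theorem, $\theta$ maps the intersection of $E$ with almost every horizontal line to a null set.

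For every segment $I\subset\Omega$ of almost every horizontal line, continuity and the area formula then give
$$\operatorname{osc}_I\theta=|\theta(I)|\le\sum_i|\theta(I\cap E_i)|\le\int_I|\nabla\theta| .$$
The same holds on vertical lines. So $\theta\in W^{1,1}(\Omega)$.

**Third step: (C) is equivalent to (C′).** Denote by $\xi^\perp$ the rotation of $\xi$ through a right angle. A $2\times2$ matrix $P$ of determinant $1$ satisfies $P^{-T}\xi^\perp=(P\xi)^\perp$. Thus $N_t(x)=\rho(\Phi_tx)/\rho(x)$ for a.e. $x\in\{t_+>t\}$ with $\rho(x)>0$. The equivalence follows by continuity, both conditions being trivial on $\{b=0\}$.

**Fourth step: (D) is equivalent to (D′).** To get (D′), apply (D) to a cut-off function equal to $1$ on $B_x$ and supported in the concentric disc $\frac32B_x$. It can be chosen with $\|f\|_X^p\le C\rho(x)^{2-p}$.

Conversely, assume (D′). Extend $f$ to $W^{1,p}(\mathbb R^2)$ and put $F=|\nabla f|+\mathbf 1_\Omega|f|/\rho$. Let $x\in\Omega$ with $\rho(x)>0$. The arc $\{\Phi_{-r}x:0\le r\le\eta\}$ is a uniformly Lipschitz graph in $B_x$, travelled at a speed comparable to $\rho(x)$. Also $|B_x\cap\Omega|\ge c|B_x|$. The trace and Poincaré inequalities, scaled to $B_x$, give for a.e. such $x$
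$$f_{[\eta]}(x)^p\le C\rho(x)^{p-2}\int_{B_x}F^p .$$
For a given $\xi$, the points $x\in\Omega$ such that $\xi\in B_x$ satisfy $\rho(x)\asymp\rho(\xi)$ and $|x-\xi|\le\rho(\xi)/L$. They are therefore covered by a bounded number of discs $B_{x_i}$ centred at points of the same kind. Fubini's theorem and (D′) yield
$$\|S_tf_{[\eta]}/\rho\|_p^p\le Ce^{p\kappa t}\int_{\mathbb R^2}F^p\le Ce^{p\kappa t}\|f\|_X^p .$$
With (2.9) and (0.3), this proves (D). ◇

## 4. Transport equations in $H^1$ and $W^{1,p}$ in a polygon

In this section a *polygon* is a bounded Lipschitz domain of $\mathbb R^2$ whose boundary consists of finitely many $C^{1,1}$ arcs or closed curves, called sides. Each vertex is *convex*, with interior angle in $(0,\pi)$, or *re-entrant*, with interior angle in $(\pi,2\pi)$. This class contains ordinary polygons and the $C^{1,1}$ domains considered in the appendix of [4].

Near a vertex, we prolong the two sides and denote by $\delta_1,\delta_2$ the signed distances to them, positive on the side of $\Omega$. Locally, $\Omega$ is $\{\delta_1>0\}\cap\{\delta_2>0\}$ at a convex vertex and $\{\delta_1>0\}\cup\{\delta_2>0\}$ at a re-entrant one.

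The function $g$ is Lipschitz on each side. The components of $\Gamma^-$ are the *inflow arcs*; they contain no vertex. An end $m$ of an inflow arc $I$ is *degenerate* if $g$ tends to $0$ at $m$ along $I$.

Near a degenerate end we parametrize $\partial\Omega$ by arc length, with $\gamma(0)=m$ and $\gamma(s)\in I$ for small $s>0$. Then $\tau_-=\gamma'(0+)$, and $b(m)$ is a multiple of $\tau_-$. We write $g(s)$ for $g(\gamma(s))$, fix a small $s_0>0$, and set
$$G(s)=\int_0^sg,\qquad r(s)=\inf\{r\in(0,s_0):G(-r)=G(s)\},\qquad\omega(s)=\frac{s+r(s)}{g(s)^{p-1}},$$
with $r(s)=s_0$ if the set is empty. Thus $r(s)$ is the length of boundary needed, beyond $m$, to let out the flux that enters between $m$ and $\gamma(s)$. The weight $\omega$ depends only on the boundary values of $b\cdot n$.

**Lemma 4.1.**

1. *If $y$ lies in an inflow arc $I$, then $\min(t_+(y),1)\ge c\min\big(1,\operatorname{dist}(y,\partial\Omega\setminus I)/\rho(y)\big)$.*
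2. *Suppose that $g\le0$ on an arc of a side issuing from $y$, and that $b(y)$ is a positive multiple of the initial tangent of this arc. Then $y\notin\Sigma$. Consequently, a point which is not a vertex, and near which $g\le0$, does not belong to $\Sigma$.*
3. *Let $m$ be a degenerate end which is not a re-entrant vertex. Assume that $b(m)\cdot\tau_-<0$ and that $g(s)\le0$ for small $s<0$. Then $\min(t_+(\gamma(s)),1)\asymp s+r(s)$ for small $s>0$. If $m$ is a convex vertex, then $r(s)=O(s^2)$.*

**Proof.** 1) A trajectory cannot leave $\Omega$ at a point of $\Gamma^-$. The bound follows from (0.3).

2) Write the side as $x_2=\chi(x_1)$, with $\Omega$ above it and $\chi\in C^{1,1}$. If $y\in\Sigma$, its trajectory initially runs above the given arc, with $\delta=x_2-\chi(x_1)>0$. Comparing $b$ with its value at $(x_1,\chi(x_1))$, where $g\le0$, we find $\delta'\le C\delta$. Since $\delta(0)=0$, this contradicts Gronwall's lemma. For the last assertion, the remaining cases $b(y)=0$ and $g(y)<0$ are immediate.

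3) Let $m$ be a convex vertex. Then $b(m)$ points strictly outward through the other side. So $G(-r)\ge cr$, while $G(s)\le Cs^2$, and $r(s)=O(s^2)$. Along the trajectory from $\gamma(s)$, the distance to the other side starts at $O(s)$ and decreases at a rate bounded below. Hence $t_+\le Cs$, and part 1 gives $t_+\ge cs$.

If $m$ is not a vertex, take coordinates in which $\tau_-=(1,0)$ and $\Omega$ lies above its boundary. Locally $b=(-\partial_2\psi,\partial_1\psi)$ with $\psi(m)=0$. Then $\psi(\gamma(s))=G(s)$ and $\partial_2\psi=-b_1\asymp1$. The trajectory from $\gamma(s)$ moves to the left on the level curve $\psi=G(s)$, at a speed comparable to $1$. It meets the boundary at the first point where $G$ takes the value $G(s)$ again. As $G$ increases strictly on $(0,s)$, this point is $\gamma(-r(s))$ when $r(s)<s_0$. When $r(s)=s_0$, the travel time is bounded below. ◇

**Theorem 4.2.** *Let $\Omega$ be a polygon, let $b\in W^{1,\infty}(\Omega)^2$ be divergence-free, and let $2\le p<\infty$. Problem (0.1) is well posed in $W^{1,p}$ if and only if (C′), (D′) and the following conditions hold:*

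- **(i)** *there are finitely many inflow arcs;*
- **(ii)** *at each re-entrant vertex in $\overline{\Gamma^-}$, $b\cdot n<0$ for both normals;*
- **(iii)** *at each degenerate end $m$, $b(m)\cdot\tau_-<0$ and, for some $s_1>0$,*
$$\int_0^{s_1}|f(\gamma(s))|^p\,\omega(s)\,ds\le C\|f\|_{1,p}^p\qquad(f\in C_c^\infty(\mathbb R^2)).\tag{4.1}$$

*These conditions are also sufficient when $1<p<2$.*

**Proof.** By Theorem 3.1, we must compare (i)–(iii) with (A′) and (B). In the first three steps we assume (A′), (B) and $p\ge2$. In particular, $\mu_p$ is finite.

**First step: the sign at a degenerate end.** Let $m$ be a degenerate end of an inflow arc $I$. Since $g(s)\le Cs$, the function $g^{1-p}$ is not integrable near $m$. So $t_+(\gamma(s))$ cannot be bounded below by a positive constant for a.e. small $s$. We show that it would be in each of the following cases.

- If $b(m)=0$, then $\rho(\gamma(s))\le Ls$, and part 1 of Lemma 4.1 gives $t_+\ge c$.
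- If $b(m)\cdot\tau_->0$, the trajectory from $\gamma(s)$ stays for a fixed time in a narrow cone with apex $m$ and axis $\tau_-$, moving away from $m$. In this cone it can meet $\partial\Omega$ only on $I$, where it cannot leave $\Omega$.
- If $m$ is a re-entrant vertex and $b(m)\cdot\tau_-<0$, then $b(m)$ points strictly inward through the other side. Near $m$, the only possible exit point is $m$ itself, and at most one trajectory uses it.

Therefore $b(m)\cdot\tau_-<0$, and $m$ is not a re-entrant vertex.

**Second step: (i) and (iii).** A non-degenerate end is a vertex. So all but finitely many inflow arcs have two degenerate ends. On such an arc $I$, the tangential component of $b$ changes sign, by the first step. Hence $g(y)=\rho(y)$ for some $y\in I$.

Since $g$ and $\rho$ are Lipschitz, $I$ contains an arc of length $c\rho(y)$ centred at $y$ on which $g\asymp\rho\asymp\rho(y)$ and $\operatorname{dist}(\cdot,\partial\Omega\setminus I)\ge c\rho(y)$. By Lemma 4.1,
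$$\mu_p(I)\ge c\rho(y)^{2-p}\ge c',$$
with $c'>0$ independent of $I$. This proves (i).

Next, $g(s)\le0$ for small $s<0$ at every degenerate end. At a convex vertex, this follows from $b(m)\cdot\tau_-<0$. At a point which is not a vertex, the contrary would make $m$, by (i), a degenerate end with the opposite tangent as well, which the first step forbids. Part 3 of Lemma 4.1 now gives
$$d\mu_p\asymp\omega(s)\,ds\quad\text{near }m,\tag{4.2}$$
and (4.1) follows from (B).

**Third step: (ii).** Let $m\in\overline{\Gamma^-}$ be a re-entrant vertex. By (i), near $m$ each of the two sides either lies in $\Gamma^-$ or satisfies $g\le0$. If it lies in $\Gamma^-$, then $b(m)\cdot n<0$ for its normal, by the first step. It remains to exclude the case where side 2 lies in $\Gamma^-$ and $g\le0$ on side 1.

In that case $b\cdot\nabla\delta_2>0$ near $m$. Take $x_k\to m$ on the prolongation of side 2, which lies in $\Omega$. For a small fixed $t_0$ and $|t|\le t_0$, the number $\delta_2(\Phi_tx_k)$ has the sign of $t$. So the forward trajectory stays in $\Omega$. The backward one could meet $\partial\Omega$ only on side 1, away from $m$, and Lemma 4.1 shows that there is no entry point there. Hence
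$$t_-(\Phi_{t_0}x_k)\ge2t_0,\qquad t_-(\Phi_{t_0}m)=t_0,$$
which contradicts the continuity of $t_-$.

**Fourth step: the converse.** Assume (i)–(iii), with $p>1$. By (ii), no degenerate end is a re-entrant vertex, and (4.2) follows as in the second step. Away from the degenerate ends, $g$ is bounded below on $\Gamma^-$. So (4.1) and the trace theorem give (B).

We now locate $\Sigma$. A point outside $\Gamma^-$ which is not a vertex either has a neighbourhood where $g\le0$ or is a degenerate end. In both cases it is outside $\Sigma$, by part 2 of Lemma 4.1. Thus $\Sigma\setminus\Gamma^-$ consists of vertices.

At a re-entrant vertex $y\notin\overline{\Gamma^-}$, the vector $b(y)$ lies in the closed exterior sector. Then $y\notin\Sigma$: this is clear unless $b(y)$ is nonzero and tangent to a side, and in that case Lemma 4.1 applies.

Consequently each $y\in\Sigma$ is a point of $\Gamma^-$, a re-entrant vertex as in (ii), or a convex vertex at which $b(y)\ne0$ lies in the closed interior sector. In all three cases $\Phi_{-t}y\notin\overline\Omega$ for small $t>0$. This makes $t_-$ upper semicontinuous, and (A′) holds. ◇

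**Remark.** For $p>2$, (4.1) means that $\omega\in L^1$. For $p=2$, it requires $\omega\in L^1$, and it holds if $\omega\in L^q$ for some $q>1$, because traces of $H^1$ functions have all finite moments. Suppose for instance that $g(s)\asymp s^\alpha$ and $-g(-s)\asymp s^\beta$ as $s\to0+$. Then $r(s)\asymp s^{(\alpha+1)/(\beta+1)}$, and for $p\ge2$ inequality (4.1) is equivalent to
$$\alpha(p-1)<1+\min\Big(1,\frac{\alpha+1}{\beta+1}\Big).$$
For $p=2$ this reads $\alpha<2$ and $\beta(\alpha-1)<2$. If $g$ vanishes identically beyond $m$, as in Example 2 above and in [4, Example 7], then $\omega\ge c/s$ and (4.1) fails.

We turn to (C′) and (D′). Let $Z$ be the set of zeros of $b$ in $\overline\Omega$. Matrices carry the operator norm.

**Proposition 4.3.** *Let $\Omega$ and $b$ be as in Theorem 4.2.*

1. *Conditions (C′) and (D′) hold for every $p$ if $Z$ is empty, or if for some open neighbourhood $V$ of $Z$*
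$$\big\|\tfrac12(Db+Db^T)\big\|_{L^\infty(V\cap\Omega)}<1.\tag{4.3}$$
2. *If $b\in C^1(\overline\Omega)^2$ and $p=2$, then (D′) always holds, and (C′) is equivalent to the following condition.*

   **(iv)** *If $x_0\in Z$ and $Db(x_0)$ has a real eigenvalue $\nu\ge1$, then $x_0$ is a convex vertex whose closed tangent sector contains no eigenvector for $\nu$.*

**Proof.** Given an open neighbourhood $V$ of $Z$, choose $\varepsilon>0$ such that $\overline\Omega\cap\{\rho\le\varepsilon\}\subset V$. Call an arc of a trajectory in $\Omega$ *slow* if $0<\rho\le\varepsilon$ on it.

Consider an arc in $\Omega$ from $x$ to $x'=\Phi_tx$, with $\rho(x)>0$. The ratio $\rho(x')/\rho(x)$ is bounded if $\rho(x)>\varepsilon$. Otherwise it is at most a constant times the same ratio for the maximal slow initial subarc. Likewise, $\rho(x)/\rho(x')$ is bounded if $\rho(x')>\varepsilon$, and is otherwise controlled by the maximal slow final subarc. So only slow arcs matter for these two ratios. Note also that a bound $\rho(x)/\rho(x')\le Ce^{\kappa t}$ implies (D′).

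1) Along almost every trajectory, $(\log\rho)'=b\cdot(Db\,b)/\rho^2$. By (4.3) and continuity, both ratios are at most $e^{\kappa t}$ on every slow arc, for some $\kappa<1$.

2) The zeros at which $Db$ has a real eigenvalue $\nu\ge1$ are those where $\det Db\le-1$. They are isolated and form a compact set, so there are finitely many, say $x_1,\dots,x_q$. On the compact set $Z_0$ of the other zeros, the eigenvalues of $Db$ have real part at most some $\kappa_0\in[0,1)$. We take for $V$ a disjoint union of small neighbourhoods $V_0$ of $Z_0$ and $V_j$ of $x_j$. Each slow arc lies in one of them.

Fix $\kappa\in(\kappa_0,1)$. For $x_0\in Z_0$, the matrix $A=Db(x_0)$ is trace-free, so
$$\|e^{\pm TA}\|\le(1+LT)e^{\kappa_0T}\le\tfrac12e^{\kappa T}$$
for a large fixed $T$. The vector $v(t)=b(\Phi_tx)$ solves $v'=Db(\Phi_tx)v$. If $V_0$ is small, then along an arc of duration $T$ in $\Omega$ starting in $V_0$, the matrix $Db$ stays uniformly close to one such $A$. Both ratios are then at most $e^{\kappa T}$. By iteration, both are at most $Ce^{\kappa t}$ on slow arcs in $V_0$.

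*Proof of (D′).* By the above, the points $y\in B_x$ with $\Phi_ty\notin V_1\cup\dots\cup V_q$ contribute at most $Ce^{2\kappa t}$. If $y'=\Phi_ty\in V_j$ with $j\ge1$, then $\rho(y')\asymp|y'-x_j|$. By (0.3), $y'$ lies in an annulus about $x_j$ whose radii have ratio at most $Ce^{2Lt}$. The flow preserves measure, so the contribution of these points is bounded by the integral of $C|y'-x_j|^{-2}$ over the annulus. This is at most $C(1+t)$.

*Condition (iv) implies (C′).* Let $A=Db(x_j)$, with eigenvalues $\pm\nu$, and let $\zeta$ be a nonzero linear form with $\zeta\circ A=-\nu\zeta$. Its kernel is the eigenspace for $\nu$. By (iv), $|\zeta(x-x_j)|\asymp|x-x_j|\asymp\rho(x)$ on $\Omega\cap V_j$. Along a trajectory in this set, the derivative of $|\zeta(x-x_j)|$ is $-\nu|\zeta(x-x_j)|+o(|x-x_j|)$, which is negative if $V_j$ is small. So $\rho(x')\le C\rho(x)$ on slow arcs in $V_j$.

*Condition (C′) implies (iv).* Suppose that (iv) fails at $x_j$, and let $K$ be the open tangent cone of $\Omega$ there. Unless $x_j$ is a convex vertex, $\overline K$ contains a closed half-plane. So in all cases $\overline K$ contains an eigenvector $v$ of $A=Db(x_j)$ for $\nu\ge1$. Adding to $v$ a small eigenvector for $-\nu$, of suitable sign, we get a vector $\xi$ with $e^{tA}\xi\in K$ for all $t\ge0$.

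As $h\to0+$, the sets $(\Omega-x_j)/h$ eventually contain any compact subset of $K$, and the fields $b(x_j+h\,\cdot)/h$ converge to $A$ uniformly on it. Applying (C′) at $x_j+h\xi$ and letting $h\to0$ gives $|Ae^{tA}\xi|\le Ce^{\kappa t}|A\xi|$ for all $t\ge0$. This is impossible, since $\kappa<1\le\nu$. ◇

We can now extend Bernard's theorem.

**Theorem 4.4.** *Let $\Omega$ be a polygon and let $b\in W^{1,\infty}(\Omega)^2$ be divergence-free. Assume (i), (ii), and (0.2) at each degenerate end. If $b$ has zeros in $\overline\Omega$, assume also (4.3). Then (0.1) is well posed in $W^{1,p}$ for every $1<p<3$. For $3\le p<\infty$, it is well posed if and only if there is no degenerate end.*

**Proof.** Proposition 4.3 gives (C′) and (D′). At a degenerate end, $g(s)\asymp s$ for small $s>0$, and $r(s)=O(s)$. The last bound comes from Lemma 4.1 at a convex vertex, and from $G(s)\sim g'(0)s^2/2$ on both sides of $0$ elsewhere. So $\omega(s)\asymp s^{2-p}$. This weight is bounded for $p\le2$, integrable for $2<p<3$, and not integrable for $p\ge3$. We conclude by Theorem 4.2. ◇

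A convex polygon satisfies (ii), so the case $p=2$ contains [4, Theorem 3.1]. The square in Example 4 shows that (4.3) cannot be weakened to a non-strict inequality.

For smooth velocities, the criterion takes the following form.

**Theorem 4.5.** *Let $\Omega$ be a polygon. Let $b\in C^1(\overline\Omega)^2$ be divergence-free, with $b\cdot n$ of class $C^{1,1}$ on each closed side. Problem (0.1) has a unique solution in $H^1(\Omega)$ for every $l\in H^1(\Omega)$ if and only if all of the following hold:*

1. *there are finitely many inflow arcs, and (0.2) holds at each degenerate end;*
2. *at each re-entrant vertex in $\overline{\Gamma^-}$, $b\cdot n<0$ for both normals;*
3. *every zero of $b$ in $\overline\Omega$ at which $Db$ has a real eigenvalue $\nu\ge1$ is a convex vertex whose closed tangent sector contains no eigenvector for $\nu$.*

**Proof.** By Theorem 4.2 and Proposition 4.3, we only have to check that (4.1), with $p=2$, is equivalent to $g'(0)\ne0$ when the other conditions hold. If $g'(0)\ne0$, then $\omega$ is bounded, as in the previous proof. If $g'(0)=0$, then $g(s)\le Cs^2$ and $\omega(s)\ge c/s$, so (4.1) fails for a function equal to $1$ on $\overline\Omega$. ◇
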